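\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\e}{\varepsilon}
\newcommand{\pt}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\jx}{\langle \xi\rangle}
\newcommand{\sm}{\sqrt{\mu}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
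\newcommand{\sd}{\mathsf{d}}
\newcommand{\ls}{\lesssim}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[Diffusive Limit of One-species VMB for All Cutoff Potentials]{Diffusive Limit of the One-species Vlasov--Maxwell--Boltzmann System for All Cutoff Potentials, with a Sharp Low-frequency Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the one-species Vlasov--Maxwell--Boltzmann system with angular cutoff, the diffusive limit of classical solutions is known for hard potentials $0\le\gamma\le1$ and data that are small in $\dot H^{-s}$, $1<s<3/2$. We prove it for the full range $-3<\gamma\le 1$. For $1/2<s<3/2$, we show that global Sobolev bounds near the Maxwellian hold uniformly in the Knudsen number if and only if $(2-\gamma)(4-s)\le14$. In particular, $s=6/5$ works for every cutoff potential, and no smaller index does. The decay rates are also uniform in the Knudsen number. For hard potentials, the uniform bounds require no negative Sobolev norm. The solutions converge to a solution of the incompressible Navier--Stokes--Fourier--Maxwell system.
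\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Description of the Problem}

The one-species Vlasov--Maxwell--Boltzmann (VMB) system governs a dilute gas of electrons over motionless ions of density one. We consider it for $x,v\in\R^3$ in the scaling
\begin{equation}\label{VMB}
\left\{\begin{aligned}
&\e\pt_tF+v\cdot\nabla_xF+(\e^2E+\e v\times B)\cdot\nabla_vF=\e^{-1}Q(F,F),\\
&\pt_tE-\nabla\times B=-\e^{-1}\textstyle\int vF\dd v,\qquad \nabla\cdot E=\int F\dd v-1,\\
&\pt_tB+\nabla\times E=0,\qquad \nabla\cdot B=0,
\end{aligned}\right.
\end{equation}
where $\e\in(0,1]$ is the Knudsen number. The collision operator is
\[
Q(F_1,F_2)=\iint_{\R^3\times\mathbb S^2}|v-v_*|^\gamma b_0(\vartheta)\big[F_1(v')F_2(v_*')-F_1(v)F_2(v_*)\big]\dd v_*\dd\omega,
\]
with $v'=v-[(v-v_*)\cdot\omega]\omega$, $v_*'=v+v_*-v'$, and $\vartheta$ the angle between $v-v_*$ and $\omega$. We assume $-3<\gamma\le1$ and Grad's cutoff $0<b_0(\vartheta)\le C|\cos\vartheta|$ a.e. The potential is hard if $\gamma\ge0$ and soft if $\gamma<0$.

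For $\e=1$ and two species, global solutions near a Maxwellian were obtained by Guo \cite{G1} for hard spheres, and by Duan--Lei--Yang--Zhao \cite{DLYZ} for cutoff soft potentials. With one species the magnetic field decays much more slowly. In that case Duan \cite{D} treated hard spheres, and Lei--Zhao \cite{LZ} treated $-1<\gamma<0$.

Incompressible limits of the VMB system were studied for renormalized solutions by Ars\'enio--Saint-Raymond \cite{AS}. For classical solutions with two species, the Navier--Stokes--Fourier--Maxwell (NSFM) limit is due to Jiang--Luo \cite{JLuo} for hard spheres. Jiang--Lei \cite{JL} reached $\gamma\ge-1$ in the cutoff case.

The work closest to ours is that of Wu--Zhou--Gong--Xu \cite{WZGX}. They proved the NSFM limit of \eqref{VMB} for $0\le\gamma\le1$ and data small in $\dot H^{-s}$, $1<s<3/2$, and they left cutoff soft potentials as an open problem. Since then, Chen--Yang--Zhong \cite{CYZ} have obtained convergence rates for hard spheres in a different scaling. Liu--Xu--Zhou \cite{LXZ} have proved the limit of \eqref{VMB}, with decay rates uniform in $\e$, for a range of non-cutoff soft potentials, where collisions regularize in $v$.

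In this paper we settle the problem for all cutoff potentials. We also determine exactly how much low-frequency decay of the data the uniform estimates require when $\gamma<-2$.

\subsection{Reformulation of the Problem}

Put $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$, $F=\mu+\e\sm f$ and $U=(f,E,B)$. Write
\[
\Gamma(g_1,g_2)=\mu^{-1/2}Q(\sm g_1,\sm g_2)=\Gamma_+(g_1,g_2)-\Gamma_-(g_1,g_2),\qquad \Gamma_-(g_1,g_2)=g_1\,\nu[g_2],
\]
for the splitting into gain and loss, and set
\[
\cK[\phi]g=\Gamma_+(\phi,g)+\Gamma_+(g,\phi)-\Gamma_-(\phi,g).
\]
The linearized operator is $L=\nu-K$, where $\nu=\nu[\sm]\approx\jv^\gamma$ and $K=\cK[\sm]$. Let $\PP$ be the orthogonal projection onto its kernel, and write
\[
\PP f=\Big(\rho+u\cdot v+\theta\frac{|v|^2-3}2\Big)\sm,\qquad m=(\rho,u,\theta),\qquad f^\perp=f-\PP f.
\]
With $\cV f=-(\e E+v\times B)\cdot\nabla_vf+\frac\e2v\cdot Ef$, system \eqref{VMB} becomes
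\begin{equation}\label{sys}
\left\{\begin{aligned}
&\pt_tf+\e^{-1}v\cdot\nabla_xf-E\cdot v\sm+\e^{-2}Lf=\e^{-1}\Gamma(f,f)+\cV f,\\
&\pt_tE-\nabla\times B+u=0,\\
&\pt_tB+\nabla\times E=0,
\end{aligned}\right.
\end{equation}
together with the constraints
\begin{equation}\label{con}
\nabla\cdot E=\e\rho,\qquad\nabla\cdot B=0.
\end{equation}
Let $\mathsf A=(v\otimes v-\frac13|v|^2I)\sm$ and $\mathsf B=\frac12(|v|^2-5)v\sm$. The stress, heat flux, viscosity and heat conductivity are
\[
\Theta=\e^{-1}\langle f,\mathsf A\rangle,\quad \Upsilon=\e^{-1}\langle f,\mathsf B\rangle,\quad
\nu_*=\tfrac1{10}\langle L^{-1}\mathsf A,\mathsf A\rangle,\quad\kappa_*=\tfrac2{15}\langle L^{-1}\mathsf B,\mathsf B\rangle .
\]

\subsection{Notations}

Constants, including those implicit in $\ls$ and $\approx$, do not depend on $\e$ or on time. We put
\[
\jv=(1+|v|^2)^{1/2},\qquad w_p=e^{p\jv^2},\qquad \tau=1+t,\qquad \pt^\alpha_\beta=\pt_x^\alpha\pt_v^\beta .
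\]
A hat denotes the Fourier transform in $x$, and $\nabla=\nabla_x$. The velocity norms are
\[
|g|_2=|g|_{L^2_v},\qquad |g|_\infty=|g|_{L^\infty_v},\qquad |g|_\nu=|\nu^{1/2}g|_2,\qquad |g|_*=|\jv^3g|_{H^{3/2}_v}.
\]
The symbols $\|\cdot\|$, $\|\cdot\|_\infty$ and $\|\cdot\|_{H^k}$ denote the $L^2$, $L^\infty$ and $H^k$ norms in all variables except $t$, and $\|g\|_\nu=\|\nu^{1/2}g\|$. The spaces $H^k_x$ and $\dot H^k$ involve only $x$-derivatives and take values in $L^2_v$. In $\dot H^k_*$ and $L^\infty_*$, the velocity norm is $|\cdot|_*$. Velocity weights and velocity norms act only on the first component of $U$.

A datum $U_0$ is \emph{admissible} if it satisfies \eqref{con} and $\mu+\e\sm f_0\ge0$. By a \emph{solution on} $[0,T]$ we mean a solution of \eqref{sys}--\eqref{con} such that $F\ge0$ and $(w_pf,E,B)\in C([0,T];H^N)$ for some $p>0$. A global solution is a solution on every $[0,T]$.

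\subsection{Main Results}

Fix $0<q\le1/8$. The size of the datum is
\[
\delta=\|f_0\|_{H^N}+\|w_qf_0\|_{H^{N-1}}+\e^{1/2}\|w_qf_0\|_{H^N}+\|(E_0,B_0)\|_{H^N}+\|U_0\|_{\dot H^{-s}}.
\]
The energy and the dissipation are $\EE^2=\sum_{j=0}^N\EE_j^2$ and $\DD^2=\sum_{j=0}^N\DD_j^2$. Here
\[
\EE_0=\|U\|_{H^N_x},\qquad
\DD_0^2=\e^{-2}\|\nu^{1/2}f^\perp\|^2_{H^N_x}+\|\nabla m\|^2_{H^{N-1}}+\|\nabla E\|^2_{H^{N-2}}+\|\nabla^2B\|^2_{H^{N-3}},
\]
and, for $j\ge1$,
\[
\EE_j^2=\sum_{|\alpha|\le N-j}\|\jv^{-3j}\nabla_v^j\pt^\alpha f^\perp\|^2,\qquad
\DD_j^2=\e^{-2}\sum_{|\alpha|\le N-j}\|\jv^{-3j}\nabla_v^j\pt^\alpha f^\perp\|_\nu^2 .
\]
Note that $\|\jv^{-3N}f\|_{H^N}\ls\EE$.

\begin{theorem}\label{th1}
Assume one of the following:
\begin{itemize}
\item[(H)] $0\le\gamma\le1$, $s=0$ and $N\ge5$;
\item[(S)] $-3<\gamma\le1$, $\frac12<s<\frac32$, $N\ge8$ and
\begin{equation}\label{thr}
(2-\gamma)(4-s)\le14 .
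\end{equation}
\end{itemize}
There are $\delta_0,q_1,C>0$ such that, for every $\e\in(0,1]$, every admissible datum with $\delta\le\delta_0$ has a unique global solution, and
\begin{equation}\label{bound}
\sup_{t\ge0}\Big(\EE+\|w_{q_1}f\|_{H^{N-1}}+\|U\|_{\dot H^{-s}}\Big)+\|\DD\|_{L^2(0,\infty)}\le C\delta .
\end{equation}
In case {\rm(S)}, moreover,
\begin{equation}\label{decay}
\|U(t)\|_{\dot H^k}\le C\delta(1+t)^{-(k+s)/4},\qquad 0\le k\le3 .
\end{equation}
\end{theorem}

For the limit, let $\mathcal P$ denote the Leray projection.

\begin{theorem}\label{th2}
Let $U^\e$ be solutions given by Theorem \ref{th1}, with $U^\e_0\to U_0=(f_0,E_0,B_0)$ in $L^2$ as $\e\to0$. Let $(\rho_0,u_0,\theta_0)$ be the moments of $f_0$. Then $U^\e\to U=(f,E,B)$ weakly-$*$ in $L^\infty(0,\infty;H^N_x)$, and strongly in $L^2(0,T;H^{N-1}_{x,\mathrm{loc}})$ for every $T<\infty$. Here $f=\PP f$, and $(m,E,B)$ is the unique solution in $L^\infty(0,\infty;H^N)$ of
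\begin{equation}\label{NSFM}
\left\{\begin{aligned}
&\pt_tu+u\cdot\nabla u-\nu_*\Delta u+\nabla P=E+u\times B,&&\nabla\cdot u=0,\\
&\pt_t\theta+u\cdot\nabla\theta-\kappa_*\Delta\theta=0,&&\rho+\theta=0,\\
&\pt_tE-\nabla\times B=-u,\quad\pt_tB+\nabla\times E=0,&&\nabla\cdot E=\nabla\cdot B=0,\\
&(u,\theta,E,B)|_{t=0}=(\mathcal Pu_0,\tfrac35\theta_0-\tfrac25\rho_0,E_0,B_0).
\end{aligned}\right.
\end{equation}
If $f_0=\PP f_0$, $\nabla\cdot u_0=0$ and $\rho_0+\theta_0=0$, then $\sup_{t<T}\|U^\e-U\|_{H^{N-1}_x}\to0$ for every $T<\infty$. In case {\rm(S)} this also holds with $T=\infty$.
\end{theorem}

Condition \eqref{thr} is necessary for \eqref{bound}, even if $\e=1$ and polynomial growth in time is allowed.

\begin{theorem}\label{th3}
Let $\e=1$, $N\ge8$, $0\le s<\frac32$ and $(2-\gamma)(4-s)>14$. For any $\delta_0,q_1,C_0>0$ there is an admissible datum with $\delta\le\delta_0$ that has no global solution satisfying
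\begin{equation}\label{poly}
\EE(t)+\|w_{q_1}f(t)\|_{H^{N-1}}\le C_0(1+t)^{C_0}\qquad\text{for all }t\ge0 .
\end{equation}
\end{theorem}

\begin{remark}
Condition \eqref{thr} reads $s\ge4-\frac{14}{2-\gamma}$. Thus every $s\in(\frac12,\frac32)$ is allowed if $\gamma\ge-2$, and every $s\in[\frac65,\frac32)$ is allowed for all $\gamma>-3$. The whole interval $1<s<\frac32$ used in \cite{WZGX} is allowed exactly when $\gamma\ge-\frac83$. For $\gamma<-1$, global existence appears to be new even at $\e=1$.
\end{remark}

\begin{remark}
For hard potentials, case {\rm(H)} removes the negative Sobolev assumption from the global existence result of \cite{WZGX}, at the same minimal regularity $N=5$. The decay estimates of \cite{WZGX} are \eqref{decay} for $k=0,1$ with an additional factor $\e^{-(k+s)/2}$. Case {\rm(S)} removes this factor, at the price of $N\ge8$.
\end{remark}

\begin{remark}
We do not decide the case in which $\gamma<0$, $s\le\frac12$ and \eqref{thr} holds, which occurs only for $\gamma\ge-2$. Theorem \ref{th3} is a failure of Sobolev stability and does not assert blow-up in finite time.
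\end{remark}

\subsection{Difficulties and Innovations}

\subsubsection{Origin of the threshold}
The following computation, with $\e=1$, is only a motivation. A displacement $j$ of a characteristic of speed $R$ obeys roughly $\ddot j=R|\nabla B|j$. A magnetic field survives until time $T$ if it varies on the scale $T^{1/4}$. If such a field has unit $\dot H^{-s}$ norm and is spread along a path of length $RT$, then $|\nabla B|\approx T^{-(2+s)/4}(RT)^{-1/2}$. Derivatives of $f$ are then amplified by $\exp(cR^{1/4}T^{(4-s)/8})$. Collisions and the Gaussian tail contribute $\exp(-cR^\gamma T-cR^2)$. The choice $T=R^{2-\gamma}$ leads to \eqref{thr}.

\subsubsection{Estimates along characteristics}
The gain $(RT)^{-1/2}$ is not seen by $\|\nabla B\|_\infty$, so we integrate $\nabla B$ along the characteristics. This is possible because fast particles move almost on lines, and because the canonical vorticity $B+\nabla\times u$ of plasma physics changes slowly. It yields a bound on the linearized flow with an arbitrarily small Gaussian loss in $v$ (Lemma \ref{lem:flow}).

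\subsubsection{Recovery of the Gaussian loss}
The nonlocal collision terms of order $N$ have Gaussian decay as soon as the derivatives of order $N-1$ do (Lemma \ref{lem:K}). This combines two known effects: the smoothing of the gain term \cite{L,BD}, and velocity averaging \cite{DL}, which we prove with a multiplier in the manner of \cite{JLT}. The resulting weighted bound loses a power of $\e$. This is harmless, since we use it only where $|v|\ge\e^{-c}$.

We also borrow the following tools.
\begin{itemize}
\item The frequency-wise Lyapunov functional and the treatment of the cubic term of order zero follow \cite{D,WZGX}.
\item Dissipation of the fields without a factor $\e^2$ appears, for non-cutoff kernels, in \cite{LXZ}.
\item Weights that decrease in time come from \cite{DYZ}, and the joint use of $L^2$ and weighted $L^\infty$ bounds from \cite{G3}.
\item Decay through negative Sobolev norms comes from \cite{GW}.
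\end{itemize}

Section \ref{sec2} contains the a priori estimates, and Section \ref{sec3} closes them and proves Theorem \ref{th1}. Theorems \ref{th2} and \ref{th3} are proved in Sections \ref{sec4} and \ref{sec5}. The Appendix collects collision and Sobolev inequalities.

\section{The a Priori Estimates}\label{sec2}

Assume (H) or (S), and let $U$ be a solution on $[0,t_*]$. Norms in time refer to this interval. With $\varpi=|\xi|/\jx$, put
\[
\cD=\cD[U]=\e^{-2}|\hat f^\perp|_\nu^2+\varpi^2|\hat m|^2+\frac{\varpi^2}{\jx^2}|\hat E|^2+\frac{\varpi^4}{\jx^2}|\hat B|^2,\qquad
\sd_k^2=\int|\xi|^{2k}\cD\dd\xi .
\]
Then $\DD_0^2\approx\int\jx^{2N}\cD\dd\xi$. Define
\[
X_0=\delta+\sup_t\EE+\|\DD\|_{L^2_t},\qquad
Z_k=\sup_t\tau^{\frac{k+s}4}\|U\|_{\dot H^k}+\|\tau^{\frac{k+s}4}\sd_k\|_{L^2_t},
\]
and
\[
X=X_0,\quad\kappa=2\quad\text{in case (H)};\qquad X=X_0+Z_{-s}+Z_3,\quad\kappa=\frac{14}{4-s}\quad\text{in case (S)}.
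\]
In case (S), H\"older's inequality gives $Z_k\ls X$ for $-s\le k\le3$. In both cases
\begin{equation}\label{kappa}
2\le\kappa<6,\qquad\nu\gtrsim\jv^{2-\kappa}.
\end{equation}
Condition \eqref{thr} is used only through \eqref{kappa}. Until the end of Section \ref{sec:decay} we make the a priori assumption
\begin{equation}\label{apriori}
X\le\delta_1,
\end{equation}
where $\delta_1$ is small and independent of $\e$ and $t_*$.

\subsection{Fundamental Energy Estimate}

\begin{lemma}\label{lem:lin}
Let $U$ satisfy \eqref{con}, and \eqref{sys} with the right-hand sides replaced by $S=(S_f,S_E,S_B)$. Put
\[
h=\e S_f^\perp,\qquad G=(\PP S_f,S_E,S_B),\qquad [h]=(\langle h,\mathsf A\rangle,\langle h,\mathsf B\rangle).
\]
For $\xi\ne0$ there is a quadratic form $\cE[U]\approx|\hat U|_2^2$ such that, uniformly in $\xi$,
\begin{align}
\pt_t\cE+c\cD&\le2\re\langle\hat S,\hat U\rangle+C\big(|[\hat h]|^2+|\hat G|_2^2\big),\label{lin1}\\
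\pt_t\cE+c\cD&\le2|\langle\hat G,\hat U\rangle|+C\big(|\nu^{-1/2}\hat h|_2^2+|\hat G|_2^2\big).\label{lin2}
\end{align}
\end{lemma}

\begin{proof}
Let $d=\e^{-1}|\hat f^\perp|_\nu$, so that $|\hat\Theta|+|\hat\Upsilon|\ls d$. By Lemma \ref{lem:A1},
\begin{equation}\label{basic}
\pt_t|\hat U|_2^2+cd^2\le2\re\langle\hat S,\hat U\rangle.
\end{equation}
The moments of the kinetic equation are
\begin{equation}\label{mom}
\begin{gathered}
\pt_t\rho+\e^{-1}\nabla\cdot u=G_\rho,\qquad
\pt_tu+\e^{-1}\nabla(\rho+\theta)+\nabla\cdot\Theta-E=G_u,\\
\pt_t\theta+\tfrac23\e^{-1}\nabla\cdot u+\tfrac23\nabla\cdot\Upsilon=G_\theta .
\end{gathered}
\end{equation}
Testing it with $\e\mathsf A$ and $\e\mathsf B$ gives
\[
\big|\e^2\pt_t\hat\Theta+i\xi\otimes\hat u+\hat u\otimes i\xi-\tfrac23(i\xi\cdot\hat u)I\big|
+\big|\e^2\pt_t\hat\Upsilon+\tfrac52i\xi\hat\theta\big|\ls\jx d+|[\hat h]| .
\]
Let $\hat E_L$ and $\hat E_T$ be the parts of $\hat E$ parallel and orthogonal to $\xi$. Define
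\begin{align*}
I_1&=\e^2\jx^{-2}\re\big(\hat\Theta:\overline{i\xi\otimes\hat u}+\hat\Upsilon\cdot\overline{i\xi\hat\theta}\big),&
I_2&=\e\jx^{-2}\re\big(\hat u\cdot\overline{i\xi\hat\rho}\big),\\
I_3&=-\varpi^2\jx^{-2}\re\big(\hat u\cdot\overline{\hat E_T}\big),&
I_4&=-\varpi^2\jx^{-4}\re\big(\hat E\cdot\overline{i\xi\times\hat B}\big).
\end{align*}
Each of these is $O(|\hat U|_2^2)$. Put
\[
\mathsf e=\varpi\jx^{-1}|\hat E_T|,\qquad \mathsf b=\varpi^2\jx^{-1}|\hat B|,\qquad \mathcal Z=\cD^{1/2}(d+|[\hat h]|+|\hat G|_2).
\]
For $I_1$ use $\e|\pt_t\hat m|\ls|\xi|(|\hat m|+d)+|\hat E|+|\hat G|_2$. For $I_2$ use $\e\hat\rho=i\xi\cdot\hat E$. The singular pressure term drops out of $\pt_tI_3$. We obtain
\begin{align*}
\pt_tI_1+\varpi^2(|\hat u|^2+|\hat\theta|^2)&\le C\mathcal Z,\\
\pt_tI_2+\tfrac12\varpi^2|\hat\rho|^2+\varpi^2|\hat E_L|^2&\le C\varpi^2(|\hat u|^2+|\hat\theta|^2)+C\mathcal Z,\\
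\pt_tI_3+\mathsf e^2&\le\varpi|\hat u|\mathsf b+\varpi^2|\hat u|^2+C\mathcal Z,\\
\pt_tI_4+\mathsf b^2&\le\varpi|\hat u|\mathsf b+\mathsf e^2+C\mathcal Z.
\end{align*}
For large $C_1$, the sum $I_*=C_1I_1+I_2+I_3+\frac12I_4$ therefore satisfies
\[
\pt_tI_*+c\cD\ls d^2+|[\hat h]|^2+|\hat G|_2^2.
\]
Adding a small multiple of this to \eqref{basic} proves \eqref{lin1}. Then \eqref{lin2} follows from $\e^{-1}|\langle\hat h,\hat f\rangle|\le d\,|\nu^{-1/2}\hat h|_2$.
\end{proof}

For the nonlinear system \eqref{sys},
\begin{equation}\label{hG}
h=\Gamma(f,f)+\e(\cV f)^\perp,\qquad G_\rho=0,\quad G_u=\e\rho E+u\times B,\quad G_\theta=\tfrac23\e E\cdot u .
\end{equation}

\subsection{Weighted Estimate of Order Zero}

Write
\[
z=(x,v),\qquad \mathbf V=(v/\e,\ \e E+v\times B),\qquad \cT=\pt_t+\mathbf V\cdot\nabla_z.
\]
The flow of $\mathbf V$ preserves Lebesgue measure. The microscopic part of $f$ solves
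\begin{equation}\label{micro}
\cT f^\perp-\tfrac\e2v\cdot Ef^\perp+\e^{-2}Lf^\perp=\e^{-1}\big(\Gamma(f,f)+\mathcal R\big),
\end{equation}
where $\mathcal R=\PP\mathcal Af^\perp-(\mathcal A\PP f)^\perp$ and $\mathcal A=v\cdot\nabla_x-\e\cV$. The function $\mathcal R/\sm$ is a cubic polynomial in $v$. Its coefficients are first derivatives of moments of $f$, or products of such moments with $E$ or $B$. Hence their $H^{N-1}$ norms are $O(\DD_0)$.

Define
\[
\|g\|_\sharp=\|\jv^{-3N-2}g\|_{H^N}+\|w_{q/16}g\|,\qquad\DD_\sharp=\DD+\e^{-1}\|f^\perp\|_\sharp,\qquad q_1=\frac q{100N}.
\]

\begin{lemma}\label{lem:zero}
We have
\[
\sup_t\big(\|w_{q/2}f\|_\infty+\|f\|_\sharp+\|w_{2q_1}f\|_{H^{N-1/2}}\big)+\|\DD_\sharp\|_{L^2_t}\ls X_0 .
\]
\end{lemma}

\begin{proof}
\emph{Step 1. The weight.} Let $\kappa'=\kappa/(\kappa-1)$. We claim that $\int\|E\|_\infty^{\kappa'}\dd t\ls X^{\kappa'}$. In case (H) this follows from $\|E\|_\infty\ls\DD$. In case (S), splitting at $|\xi|=1$ gives $\|E\|_\infty\ls(\sd_0\sd_1)^{1/2}+\sd_3$, so that
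\begin{equation}\label{E0}
\|\tau^{\frac{1+2s}8}E\|_{L^2_tL^\infty}\ls X .
\end{equation}
The claim follows from H\"older's inequality, since $\frac1{\kappa'}-\frac12=\frac{3+s}{14}<\frac{1+2s}8$.

For $a\in\{1,\frac14\}$ put
\[
W=e^{ap(t)\psi_n(v)},\qquad\psi_n=\frac{\jv^2}{1+\jv/n},\qquad p(0)=q,\quad p'=-C_1\|E\|_\infty^{\kappa'}-\frac q4\tau^{-2}.
\]
Then $p\ge q/2$ if $\delta_1$ is small. The function $\psi_n$ is increasing and subadditive in $\jv^2$, so Lemma \ref{lem:A2} applies to $W$. The norms of $Wf$ used below are finite and continuous in $t$.

By \eqref{kappa} and Young's inequality, $|E|\jv\le\nu/8+C|E|^{\kappa'}\jv^2$. Where $\jv\le n$, the last term is at most $a|p'|\psi_n$ if $C_1$ is large. Where $\jv\ge n$, we have $|E|\jv\le a|p'|\psi_n$ once $n$ is large depending on $t_*$. Therefore
\begin{equation}\label{W}
\cT W/W+\tfrac\e2|v||E|\le ap'\psi_n+|E|\jv\le\nu/(8\e^2).
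\end{equation}

\emph{Step 2. The $L^\infty$ bound.} Take $a=1$. Use Lemma \ref{lem:A2}(b) for large $v$. For bounded $v$ use Lemma \ref{lem:A3} and $\|\jv^{-3N}f\|_\infty\ls\EE$. Together with Lemma \ref{lem:A2}(a) and \eqref{W}, this gives
\[
\cT|Wf|+\frac{7\nu}{8\e^2}|Wf|\le\frac\nu{\e^2}\Big(\frac18\|Wf\|_\infty+C\|Wf\|_\infty^2+CX_0\Big).
\]
Integrate along characteristics. The quantity $y(t)=\sup_{[0,t]}\|Wf\|_\infty$ satisfies $y\le\frac17y+Cy^2+CX_0$, and $y(0)\ls\delta$ because $N-1\ge4$. By continuity $y\ls X_0$. Letting $n\to\infty$ bounds $\|w_{q/2}f\|_\infty$.

\emph{Step 3. The $L^2$ bound.} Take $a=\frac14$. Split
\[
\Gamma(f,f)=\Gamma(\PP f,\PP f)+\Gamma(f^\perp,f)+\Gamma(\PP f,f^\perp).
\]
Lemma \ref{lem:A2}(a) and Step 2 give
\[
\|\nu^{-1/2}W\Gamma(f,f)\|\ls\|m\|_{L^4}^2+X_0\|Wf^\perp\|_\nu\ls X_0(\DD_0+\|Wf^\perp\|_\nu).
\]
Lemma \ref{lem:A2}(a),(b) give $\langle WKf^\perp,Wf^\perp\rangle\le\frac18\|Wf^\perp\|_\nu^2+C\|f^\perp\|_\nu^2$. Testing \eqref{micro} with $W^2f^\perp$ therefore yields
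\[
\ddt\|Wf^\perp\|^2+c\e^{-2}\|Wf^\perp\|_\nu^2\ls\DD_0^2 .
\]
Integrate in time and let $n\to\infty$. The limiting weight is at least $w_{q/8}$. Since also $\|\jv^{-3N-2}f^\perp\|_{H^N}\ls\min(\EE,\e\DD)$, we obtain the bounds on $\|f\|_\sharp$ and $\DD_\sharp$. The remaining bound follows from \eqref{int1}.
\end{proof}

\subsection{Refined Estimates of the Electromagnetic Field}

In this subsection we assume (S), and put $\iota=(2s-1)/56$.

\begin{lemma}\label{lem:non}
For $k=0,1,2,3$, the terms \eqref{hG} satisfy
\[
\Big\|\tau^{\frac{k+s}4+\iota}\big(\|\nu^{-1/2}h\|_{\dot H^k}+\|G\|_{\dot H^k}+\|G\|_{\dot H^{k-1}}\big)\Big\|_{L^2_t}
+\|(\nu^{-1/2}h,G)\|_{L^2_t\dot H^{-s}}\ls X^2 .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:A2}(a), $\nu^{-1/2}h$ is a quadratic expression in $U$ that is bounded from the norm $|\cdot|_*$ to $L^2_v$. Each term of $h$ or $G$ either contains $f^\perp$, or is a product $mM$ with $M=(m,E,B)$.

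\emph{Products $mM$.} Since $\|m\|_{\dot H^a}\ls\sd_{a-1}+\sd_a$, we have
\begin{equation}\label{m}
\|\tau^{\frac{a-1+s}4}m\|_{L^2_t\dot H^a}\ls X,\qquad1-s\le a\le3 .
\end{equation}
For $j\in\{-s,-1,0\}$ apply \eqref{P1} with $m\in\dot H^{1/2}$ and $M\in\dot H^{j+1}$. For $j\in\{1,2,3\}$ apply \eqref{P2}. In each case
\[
\|\tau^{(j+1/2+2s)/4}\,mM\|_{L^2_t\dot H^j}\ls X^2.
\]
This suffices, because $(2s-1)/8\ge\iota$.

\emph{Terms with $f^\perp$.} By \eqref{int2} and Lemma \ref{lem:zero},
\[
\sup_t\tau^{\frac{a+s}6}\|U\|_{\dot H^a_*}+\|\tau^{\frac{a+s}6}f^\perp\|_{L^2_t\dot H^a_*}\ls X,\qquad0\le a\le3 .
\]
By \eqref{P2}, these terms are $O(X^2)$ in $L^2_t\dot H^k$ with the weight $\tau^{(k+3/2+2s)/6}$. For $k\le3$ this exponent is at least $\frac{k+s}4+\frac s{12}$, and $\frac s{12}\ge\iota$. For $\dot H^{-s}$ use \eqref{P1} with both indices equal to $(3-2s)/4$.
\end{proof}

For $T\in\{1,2,4,\dots\}$ let $\mathsf J_T=\{t\in[0,t_*]:T\le\tau\le2T\}$.

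\begin{lemma}\label{lem:field}
We have
\begin{equation}\label{E1}
\|\tau^{\frac{5+4s}{14}}\nabla E\|_{L^2_tL^\infty}\ls X .
\end{equation}
Let $I\subset\mathsf J_T$ be an interval and $e$ a unit vector. Let $x(t)$ be a curve with $\dot x\cdot e\ge c_0>0$ on $I$. Then, for $i=0,1$,
\begin{equation}\label{B}
\|\nabla^iB(t,x(t))\|_{L^2(I)}\ls X\Big(c_0^{-1/2}T^{-\frac{i+1+s}4}+T^{-\frac{2i+3+2s}8}\Big).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1. High frequencies.} The part of $(E,B)$ with $|\xi|>1$ is $O(\sd_3)$ in $H^2$ and $O(\DD)$ in $H^7$. Hence it is $O(\sd_3^{9/10}\DD^{1/10})$ in $W^{1,\infty}$. Since $\frac9{10}\cdot\frac{3+s}4\ge\frac{5+2s}8\ge\frac{5+4s}{14}$, this part satisfies both estimates. In the rest of the proof all functions are restricted to $|\xi|\le1$.

Put $\Omega=B+\nabla\times u$. By \eqref{mom} and Faraday's law,
\begin{equation}\label{Om}
\pt_t\Omega=\nabla\times(G_u-\nabla\cdot\Theta).
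\end{equation}
Consequently
\begin{equation}\label{Om2}
|\xi|^2|\hat\Omega|\ls\cD^{1/2},\qquad|\pt_t\hat\Omega|\ls|\xi|^2\cD^{1/2}+|\xi||\hat G|_2 .
\end{equation}

\emph{Step 2. The electric field.} We subtract an approximation $\tilde U=(\tilde f,\tilde E,\tilde B)$ of the slow magnetic mode. It is defined by
\begin{gather*}
\tilde B=(1-\Delta)^{-1}\Omega,\qquad\tilde u=\nabla\times\tilde B,\qquad\tilde E=-\nu_*\Delta\tilde u,\\
\tilde f=\tilde u\cdot v\sm-\e g,\qquad g=L^{-1}\mathsf A:\nabla\tilde u .
\end{gather*}
The function $L^{-1}\mathsf A$ has Gaussian decay in $L^2_v$; see the Appendix. As $\nabla\cdot\tilde u=0$, we have $Lg=v\cdot\nabla(\tilde u\cdot v\sm)$. By isotropy, $\PP(v\cdot\nabla g)=\nu_*\Delta\tilde u\cdot v\sm$. Thus $U'=U-\tilde U$ satisfies the hypotheses of Lemma \ref{lem:lin} with the source
\[
S'=S-\pt_t\tilde U+\big((v\cdot\nabla g)^\perp,\,0,\,-\nabla\times\tilde E\big).
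\]
The corresponding $h'$ and $G'$ obey
\[
|\nu^{-1/2}(\hat h'-\hat h)|_2\ls|\pt_t\hat\Omega|+|\xi|^3|\hat\Omega|,\qquad
|\hat G'-\hat G|_2\ls|\pt_t\hat\Omega|+|\xi|^4|\hat\Omega| .
\]
By construction $B'=-\nabla\times u'$, so $|\xi|^2|(\hat m',\hat E',\hat B')|^2\ls\cD[U']$. Now \eqref{lin2} and \eqref{Om2} give
\begin{gather*}
\pt_t\cE[U']+c\cD[U']\ls|\nu^{-1/2}\hat h|_2^2+|\xi|^{-2}|\hat G|_2^2+|\xi|^2\cD[U],\\
\cE[U']\ls|\hat f^\perp|_2^2+|\xi|^{-2}\cD[U].
\end{gather*}
For $k=1,2$, multiply the first inequality by $\tau^b|\xi|^{2k}$, where $b=\frac{k+s}2+2\iota$, and integrate. By Lemma \ref{lem:non},
\[
\iint\tau^b|\xi|^{2k}\cD[U']\ls X^2+\int\Big(\tau^b\sd_{k+1}^2+\tau^{b-1}\sd_{k-1}^2+\tau^{b-1}\|f^\perp\|_{\dot H^k}^2\Big)\dd t\ls X^2 .
\]
Here we used $2\iota\le\frac12$, $b-1\le\frac{k+s}3$ and the bound on $f^\perp$ in the proof of Lemma \ref{lem:non}.

Since $|\xi|^2|\hat E|^2\ls\cD[U']+|\xi|^2\cD[U]$, we get $\|\tau^{\frac{k+s}4+\iota}E\|_{L^2_t\dot H^{k+1}}\ls X$ for $k=1,2$. Finally, $\|\nabla E\|_\infty^2\ls\|E\|_{\dot H^2}\|E\|_{\dot H^3}$ and $\frac{3+2s}8+\iota=\frac{5+4s}{14}$. This proves \eqref{E1}.

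\emph{Step 3. The magnetic field.} For $j\le0$, let a subscript $j$ denote restriction to $2^{j-1}<|\xi|\le2^j$. Put
\[
a_j=XT^{-s/4}\min\{1,(2^jT^{1/4})^{-3}\}.
\]
The bounds on $Z_0$ and $Z_3$, together with \eqref{Om2} and Lemma \ref{lem:non}, give on $\mathsf J_T$
\[
\|\Omega_j\|_{L^\infty_tL^2}+4^j\|\Omega_j\|_{L^2_tL^2}+4^{-j}\|\pt_t\Omega_j\|_{L^2_tL^2}+2^j\|u_j\|_{L^2_tL^2}\ls a_j .
\]
For $t_0\in\mathsf J_T$ we have $\sup_t|\phi|^2\le|\phi(t_0)|^2+2\int|\phi||\pt_t\phi|\dd t$. Hence $\|\sup_t|\nabla^i\Omega_j|\|\ls2^{ij}a_j$.

Bernstein's inequality on the planes orthogonal to $e$ gives
\[
|\nabla^i\Omega_j(t,x)|^2\ls4^j\int_{y\perp e}\sup_{t'\in\mathsf J_T}\big|\nabla^i\Omega_j\big(t',(x\cdot e)e+y\big)\big|^2\dd y .
\]
Changing variables from $t$ to $x(t)\cdot e$, we find
\[
\|\nabla^i\Omega_j(t,x(t))\|_{L^2(I)}\ls c_0^{-1/2}2^{(i+1)j}a_j.
\]
Also $\|\nabla^i\nabla\times u_j\|_{L^2_tL^\infty}\ls2^{(i+3/2)j}a_j$. Since $B=\Omega-\nabla\times u$ and $i+\frac32<3$, summation over $j$ proves \eqref{B}.
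\end{proof}

\subsection{Estimate of the Characteristic Flow}

We return to both cases. A characteristic $z(t)=(x(t),v(t))$ solves $\dot z=\mathbf V(t,z)$. A Jacobi field along it solves $\dot J=D_z\mathbf V\,J$.

\begin{lemma}\label{lem:flow}
Let $\eta>0$, and let $\delta_1$ be small depending on $\eta$. For a characteristic and $0\le t_1\le t_2\le t_*$, put
\[
\Xi=\langle v(t_2)\rangle^2+\e^{-2}\int_{t_1}^{t_2}\nu(v(t))\dd t .
\]
Then, for every Jacobi field $J$,
\[
t_2-t_1\ls\Xi^3,\qquad\int_{t_1}^{t_2}\e\jv|E|\dd t\le\eta\Xi,\qquad|J(t_1)|\le C_\eta\e^{-1}e^{\eta\Xi}|J(t_2)| .
\]
\end{lemma}

\begin{proof}
Put $a(t)=|\nabla E|+\e^{-1}|v||\nabla B|$, evaluated on the characteristic.

\emph{Step 1. One interval.} Let $I$ be an interval starting at $t_I$. Put $r=\langle v(t_I)\rangle$ and $\ell=\e^2r^\kappa$, and suppose $|I|\le\ell$. We claim that
\begin{equation}\label{one}
\int_I\|E\|_\infty\dd t\ls Xr,\qquad\ell\int_I\min(1,\tau/\ell)^{1/2}a\dd t\ls Xr^4 .
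\end{equation}
The first bound implies $\jv\approx r$ on $I$, since $B$ does not change the speed.

If (H) holds, or if $r\le2$, then $\ell\ls\e^2r^2$. In this case \eqref{one} follows from the Cauchy--Schwarz inequality and $\|E\|_{W^{1,\infty}}+\|\nabla B\|_\infty\ls\DD$.

Now assume (S) and $r>2$. We use the following rule. Let $\vartheta\in\{0,\frac12\}$ and $0<b<\vartheta+\frac12$. If $\|\phi\|_{L^2(I\cap\mathsf J_T)}\le T^{-b}$ for all dyadic $T\geq1$, then
\begin{equation}\label{rule}
\int_I\min(1,\tau/\ell)^\vartheta|\phi|\dd t\ls\sum_{T\le\ell}\ell^{-\vartheta}T^{\vartheta+\frac12-b}+\sum_{T>\ell}\ell^{\frac12}T^{-b}\ls\ell^{\frac12-b}.
\end{equation}
Apply it to \eqref{E0} with $\vartheta=0$ and $b=\frac12-\frac1\kappa\le\frac{1+2s}8$. Since $\ell^{1/\kappa}\le r$, this gives the first bound in \eqref{one}.

Next we show that the path is almost straight. Let $e=v(t_I)/|v(t_I)|$. As long as $v\cdot e\ge r/2$, estimate \eqref{B} applies with $c_0=r/(2\e)$. Take $i=0$. For the first term of \eqref{B}, use \eqref{rule} with $b=\frac12-\frac1{2\kappa}=\frac{10+s}{28}\le\frac{1+s}4$. Sum the second term directly. This gives
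\[
\int|B(t,x(t))|\dd t\ls X\Big((\e/r)^{1/2}\ell^{\frac1{2\kappa}}+\sum_TT^{\frac{1-2s}8}\Big)\ls X .
\]
Hence $|v-v(t_I)|\ls Xr$. As $|v(t_I)|\ge\sqrt3r/2$, continuity shows that $v\cdot e\ge r/2$ on all of $I$.

We may therefore use \eqref{B} with $i=1$ on $I$. Apply \eqref{rule} with $\vartheta=\frac12$ to its two terms and to \eqref{E1}, with the respective values of $b$
\[
\frac32-\frac7{2\kappa}=\frac{2+s}4,\qquad
\frac32-\frac3\kappa=\frac{9+3s}{14}\le\frac{5+2s}8,\qquad
\frac32-\frac4\kappa=\frac{5+4s}{14}.
\]
All three lie in $(0,1)$. The second quantity in \eqref{one} is thus at most a constant times
\[
X\big((r/\e)^{1/2}\ell^{\frac7{2\kappa}}+(r/\e)\ell^{\frac3\kappa}+\ell^{\frac4\kappa}\big)
=Xr^4\big(\e^{\frac7\kappa-\frac12}+\e^{\frac6\kappa-1}+\e^{\frac8\kappa}\big)\le3Xr^4 .
\]

\emph{Step 2. Consecutive intervals.} Starting from $t_1$, divide $[t_1,t_2]$ into intervals $I$ of length $\e^2r_I^\kappa$, where $r_I=\langle v(t_I)\rangle$. The last interval may be shorter. On a complete interval, \eqref{kappa} gives $r_I^2\ls\e^{-2}\int_I\nu$. On the last one, $r_I\approx\langle v(t_2)\rangle$. Hence $\sum r_I^2\ls\Xi$. Together with \eqref{one}, this gives the first two assertions, and also $\langle v(t_1)\rangle^2\ls\Xi$.

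Fix a small $\eta_0>0$. With $\ell(t)=\e^2\langle v(t)\rangle^\kappa$ and $J=(J_x,J_v)$, set
\[
\lambda=\eta_0\frac{\jv^2}{\ell}\Big(1+\sqrt{\ell/\tau}\Big),\qquad\mathsf Q^2=(\e\lambda)^2|J_x|^2+|J_v|^2 .
\]
Then
\[
\eta_0\jv^{-4}\le\e\lambda\le2\eta_0\e^{-1}\jv,\qquad |\dot\lambda|/\lambda\le C\e|E|+(2\tau)^{-1}.
\]
We have $\dot J_x=J_v/\e$ and $|\dot J_v-J_v\times B|\le\e a|J_x|$. Therefore
\[
|\dot{\mathsf Q}|\le\big(|\dot\lambda|/\lambda+\lambda+a/\lambda\big)\mathsf Q .
\]
By \eqref{one}, $\int_I(\e|E|+\lambda+a/\lambda)\dd t\ls(\eta_0+X/\eta_0)r_I^2$. Summing over $I$ gives
\[
\mathsf Q(t_1)\le(1+t_2-t_1)^{1/2}e^{C(\eta_0+X/\eta_0)\Xi}\,\mathsf Q(t_2).
\]
Choose $\eta_0$, and then $\delta_1$, so that the exponent is at most $\eta\Xi/2$. The factors $t_2-t_1$, $\langle v(t_1)\rangle$ and $\langle v(t_2)\rangle$ are bounded by powers of $\Xi$, so the third assertion follows.
\end{proof}

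\subsection{Weighted Estimate of Order $N$}

\begin{proposition}\label{prop:top}
There is $q_2>0$ such that $\sup_t\|w_{q_2}f\|_{H^N}\ls\e^{-N-4}X_0$.
\end{proposition}

Put $\phi=\sm+\e f$, $\cK=\cK[\phi]$ and $H=\nabla_z^Nf$. Since $N-\frac12>4$, Lemma \ref{lem:zero} gives
\[
\|\phi\|_{W^{1,\infty}}+\|w_{q/2}\phi\|_\infty\ls1,\qquad \nu/2\le\nu[\phi]\le2\nu.
\]
For a symmetric tensor write $H[J]=H(J,\dots,J)$. Differentiating \eqref{sys} gives
\begin{equation}\label{Heq}
\cT H+\mathcal MH+\mathsf aH=\e^{-2}\cK H+\cS,\qquad\mathsf a=\e^{-2}\nu[\phi]-\tfrac\e2v\cdot E,
\end{equation}
where $(\mathcal MH)[J]=N\,H(D_z\mathbf VJ,J,\dots,J)$. The remainder $\cS$ consists of three kinds of terms:
\begin{itemize}
\item the term $\nabla_z^N(E\cdot v\sm)$;
\item collision terms with at most $N-1$ derivatives on each factor $f$;
\item products, with coefficients $O(\jv)$, of $j\le N$ derivatives of a field and at most $\min(N-1,N-j+1)$ derivatives of $f$.
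\end{itemize}
Estimate the collision terms by Lemma \ref{lem:A2}(a),(c). In the products, put the field in $L^\infty$ if $j\le3$, and the other factor in $L^\infty_x$ if $j\geq4$. Lemma \ref{lem:zero} then gives
\begin{equation}\label{S}
\|w_{q_1}\cS\|\ls\e^{-2}X_0 .
\end{equation}
Along almost every characteristic, and for every Jacobi field $J$, equation \eqref{Heq} becomes
\begin{equation}\label{ode}
\Big(\ddt+\mathsf a\Big)H[J]=(\e^{-2}\cK H+\cS)[J].
\end{equation}

\begin{lemma}\label{lem:K}
Let $p=\sigma q_1/10$, with $\sigma$ as in Lemma \ref{lem:A3}. On every interval $I\subset[0,t_*]$ of length at most one,
\[
\|w_p\cK H\|_{L^2(I\times\R^6)}\ls\e^{-2}X_0.
\]
\end{lemma}

\begin{proof}
\emph{Step 1. Averaging.} The force is divergence free in $v$. By \eqref{Heq}, \eqref{S} and Lemma \ref{lem:A3}, there is therefore a fixed $n$ such that each component $g$ of $\jv^{-n}H$ satisfies
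\[
\pt_tg+\e^{-1}v\cdot\nabla_xg=g_0+\nabla_v\cdot g_1,\qquad\sup_t\|(g,g_0,g_1)\|\ls Y:=\e^{-2}X_0 .
\]
Let $\check g(t,\xi,y)$ be the Fourier transform of $g$ in $(x,v)$. Then
\[
(\pt_t-\e^{-1}\xi\cdot\nabla_y)|\check g|^2=2\re\,\overline{\check g}\,(\check g_0+iy\cdot\check g_1).
\]
For $M\ge1$, let $\psi$ be the odd piecewise linear function with $\psi(0)=0$, $\psi(M)=1$, and $\psi=0$ on $[M+M^2,\infty)$. Decompose $y=(y_\parallel,y_\perp)$ relative to $\xi$. Multiply by $\psi(y_\parallel)1_{|y_\perp|\le M}$ and integrate over $I\times\R^3_y$. This gives
\[
\frac{|\xi|}{\e M}\iint_{|y|\le M}|\check g|^2\le\frac{|\xi|}{\e M^2}\iint|\check g|^2
+\sum_{t\in\pt I}\int|\check g(t)|^2+CM^2\iint|\check g|\,|(\check g_0,\check g_1)| .
\]
Multiply by $\e M/|\xi|$ and integrate over $|\xi|>M^4$. We obtain
\begin{equation}\label{av}
\|1_{|y|\le M}1_{|\xi|>M^4}\check g\|_{L^2(I\times\R^6)}\ls M^{-1/2}Y .
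\end{equation}

\emph{Step 2. Decomposition.} Let $\zeta=M^{-1/2}$. Let $\chi_\zeta$ be a standard mollifier in $v$ supported in $|v|\le\zeta$, and let $\Pi$ be the projection onto $|\xi|\le M^4$. Write
\[
g=(g-\chi_\zeta*g)+\chi_\zeta*(1-\Pi)g+\chi_\zeta*\Pi g=:g^{(1)}+g^{(2)}+g^{(3)} .
\]
All norms below are in $L^2(I\times\R^6)$. The symbol of $\chi_\zeta$ is $O(\zeta)$ for $|y|>M$, so \eqref{av} gives $\|g^{(2)}\|\ls\zeta Y$. Lemma \ref{lem:A3} then yields
\[
\|\jv^{-n'}\cK\jv^n(g^{(1)}+g^{(2)})\|\ls\zeta^\sigma Y .
\]
In $g^{(3)}$, move one derivative from $H$ onto $\chi_\zeta$ or $\Pi$. This costs at most a factor $C\zeta^{-8}$. By Lemmas \ref{lem:A2}(a) and \ref{lem:zero},
\[
\|\nu^{-1/2}w_{q_1}\cK\jv^ng^{(3)}\|\ls\zeta^{-8}\sup_t\|w_{2q_1}f\|_{H^{N-1}}\ls\zeta^{-8}Y .
\]
On the shell $R\le\jv<R+1$, choose $\zeta=e^{-q_1R^2/9}$. The norm of $\cK H$ on this shell is then $O(R^{n'+1}e^{-\sigma q_1R^2/9}Y)$. Multiply by $e^{p(R+1)^2}$ and sum over $R=1,2,\dots$.
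\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:top}}]
Take $p$ from Lemma \ref{lem:K}, and apply Lemma \ref{lem:flow} with $\eta=p/(4N+4)$. Fix $(t_2,z)$, and integrate \eqref{ode} along the characteristic through this point, with $|J(t_2)|=1$. For $t\le t_2$ let $\Xi$ refer to $[t,t_2]$. Using $\nu[\phi]\ge\nu/2$, we get
\[
\frac{w_{p/2}(v(t_2))}{w_p(v(t))}\,e^{-\int_t^{t_2}\mathsf a}\,|J(t)|^N
\ls\e^{-N}e^{(N+1)\eta\Xi-p\Xi/2}\ls\e^{-N}(1+t_2-t)^{-2}.
\]
Since $|H|\approx\sup_{|J|=1}|H[J]|$ and the flow preserves measure, Minkowski's inequality gives
\[
\|w_{p/2}H(t_2)\|\ls\e^{-N}\Big(\|w_pH(0)\|+\int_0^{t_2}\frac{\|w_p(\e^{-2}\cK H+\cS)(t)\|}{(1+t_2-t)^2}\dd t\Big).
\]
By \eqref{S} and Lemma \ref{lem:K}, the right-hand side is $O(\e^{-N-4}X_0)$. Lemma \ref{lem:zero} controls the lower derivatives, so we may take $q_2=p/4$.
\end{proof}

\section{Global Existence}\label{sec3}

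\subsection{Uniform Energy Estimate}

\begin{proposition}\label{prop:en}
Under \eqref{apriori}, $X_0^2\ls\delta^2+X^3$.
\end{proposition}

\begin{proof}
\emph{Step 1. Nonlinear terms.} Split velocity space at $\jv^{3N+5}=\e^{-1}$. In the outer region the Gaussian weight of Proposition \ref{prop:top} absorbs every power of $\e$. Hence
\[
\|\jv^3f\|_{H^N}+\|\jv^3f^\perp\|_{H^N}\ls\DD_\sharp+X .
\]
By Sobolev embedding and \eqref{int1},
\[
\|E\|_{W^{1,\infty}}+\|\nabla B\|_\infty+\|f\|_{L^\infty_*}\ls\min(X,\DD_\sharp).
\]
The product of these two left-hand sides is $O(X\DD_\sharp)$. This controls the terms below in which $N$ derivatives fall on one factor $f$. The other terms are treated as in \eqref{S}, using Lemma \ref{lem:A2}(c) and
\[
\|\jv^3\nabla f\|_{H^{N-2}}+\|\jv^3f^\perp\|_{H^{N-1}}\ls\DD_\sharp.
\]
For $|\alpha|+|\beta|\le N$ we thus obtain
\begin{gather}
\pt^\alpha_\beta\cV f^\perp=-(\e E+v\times B)\cdot\nabla_v\pt^\alpha_\beta f^\perp-[\pt_\beta,(v\times B)\cdot\nabla_v]\pt^\alpha f^\perp+\mathcal N_{\alpha\beta},\label{comm}\\
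\|\nu^{-1/2}\mathcal N_{\alpha\beta}\|+\|\nu^{-1/2}\pt^\alpha_\beta\Gamma(f,f)\|\ls X\DD_\sharp .\label{non}
\end{gather}
The moments of $\cV f$ are products of fields and moments of $f$. Hence also
\begin{equation}\label{non2}
\|G\|_{H^N_x}+\|[h]\|_{H^N}+\|\nu^{-1/2}\cV\PP f\|_{H^N_x}\ls X\DD_\sharp .
\end{equation}

\emph{Step 2. Space derivatives.} Integrate \eqref{lin1} against $\sum_{|\alpha|\le N}\xi^{2\alpha}$. Since $\PP\Gamma(f,f)=0$, the collision term contributes $O(X\DD_\sharp^2)$. For the force, write
\[
\langle\pt^\alpha\cV f,\pt^\alpha f\rangle=\langle\pt^\alpha\PP\cV f,\pt^\alpha\PP f\rangle+\langle\pt^\alpha\cV\PP f,\pt^\alpha f^\perp\rangle+\langle\pt^\alpha\cV f^\perp,\pt^\alpha f^\perp\rangle .
\]
The first operator on the right of \eqref{comm} is skew. By \eqref{non} and \eqref{non2}, all terms are therefore $O(X\DD_\sharp^2)$, except the first one when $\alpha=0$. That term equals $\e\int\pi\,u\cdot E\dd x$, where $\pi=\rho+\theta$. Eliminating $E$ by \eqref{mom} turns it into
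\[
\frac\e2\ddt\int\pi|u|^2\dd x-\frac\e2\int|u|^2\pt_t\pi\dd x+\int\pi u\cdot(\nabla\pi+\e\nabla\cdot\Theta-\e G_u)\dd x .
\]
By \eqref{mom} again, the last two integrals are $O(\|m\|_{L^3}\|m\|_{L^6}\DD_\sharp)=O(X\DD_\sharp^2)$. Integration in time and Lemma \ref{lem:zero} give
\[
\sup_t\EE_0^2+\|\DD_0\|_{L^2_t}^2\ls\delta^2+X^3 .
\]

\emph{Step 3. Velocity derivatives.} Let $j\ge1$. Apply $\nabla_v^j\pt^\alpha$ to \eqref{micro} and test with $\jv^{-6j}\nabla_v^j\pt^\alpha f^\perp$. The terms are estimated as follows.
\begin{itemize}
\item The commutator in \eqref{comm} is an infinitesimal rotation of the tensor $\nabla_v^j\pt^\alpha f^\perp$, so it contributes zero.
\item The derivative of the weight contributes $O(\|E\|_\infty\EE_j^2)=O(X\DD_\sharp\DD_j)$.
\item The commutator with $\e^{-1}v\cdot\nabla_x$ contributes $O(\DD_{j-1}\DD_j)$, because $\jv^{-3}\ls\nu$.
\item The term $\mathcal R$ contributes $O(\DD_0\DD_j)$, because $|\alpha|\le N-1$.
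\end{itemize}
With \eqref{non} and Lemma \ref{lem:A1} we get
\begin{equation}\label{vder}
\ddt\EE_j^2+c\DD_j^2\ls\sum_{i<j}\DD_i^2+X^2\DD_\sharp^2 .
\end{equation}
The proposition follows by induction on $j$.
\end{proof}

\subsection{Time Decay Estimate}\label{sec:decay}

\begin{proposition}\label{prop:dec}
In case {\rm(S)}, under \eqref{apriori}, $Z_{-s}+Z_3\ls X_0+X^2$.
\end{proposition}

\begin{proof}
\emph{Step 1. The negative Sobolev norm.} Frequencies $|\xi|>1$ are controlled by $X_0$. Put
\[
\varphi=\|m\|_{\dot H^{1/2}}\|U\|_{\dot H^{-1/2}}.
\]
By \eqref{m} and $Z_{-1/2}\ls X$, we have $\int\tau^{s-1/2}\varphi^2\dd t\ls X^4$. On the shell $2^{j-1}<|\xi|\le2^j$, $j\le0$, estimate \eqref{P3} gives $\|G_j\|\ls2^{3j/2}\varphi$.

Integrate \eqref{lin2} over this shell and in time, using $|\langle\hat G,\hat U\rangle|\ls|\hat G|_2|\hat m|$. For $\tau\le4^{-j}$, bound $m_j$ by the energy. For $\tau>4^{-j}$, bound it by the dissipation. This gives
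\begin{align*}
\sup_t\|U_j\|^2+\iint_{\text{shell}}\cD\ls{}&\|U_j(0)\|^2+\|(\nu^{-1/2}h_j,G_j)\|^2_{L^2_tL^2}\\
&+2^{3j}\Big(\int_{\tau\le4^{-j}}\varphi\dd t\Big)^2+2^j\int_{\tau>4^{-j}}\varphi^2\dd t .
\end{align*}
Choose $a\in(s-\frac12,1)$. By the Cauchy--Schwarz inequality,
\[
\Big(\int_{\tau\le4^{-j}}\varphi\dd t\Big)^2\ls4^{-j(1-a)}\int_{\tau\le4^{-j}}\tau^a\varphi^2\dd t.
\]
Multiply the shell estimate by $4^{-js}$ and sum over $j$. The last two terms contribute at most a constant times
\[
\int\varphi^2\Big(\tau^a\sum_{2^j\le\tau^{-1/2}}2^{j(1-2s+2a)}+\sum_{2^j>\tau^{-1/2}}2^{j(1-2s)}\Big)\dd t\ls\int\tau^{s-1/2}\varphi^2\dd t\ls X^4 .
\]
With Lemma \ref{lem:non} we conclude that $Z_{-s}\ls X_0+X^2$.

\emph{Step 2. The decay rate.} Let $b=(3+s)/2$. Multiply \eqref{lin2} by $\tau^b|\xi|^6$ and use $|\hat m|\le\varpi^{-1}\cD^{1/2}$. Since $\varpi^{-2}=1+|\xi|^{-2}$, Lemma \ref{lem:non} gives
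\[
Z_3^2\ls\delta^2+X^4+\int\tau^{b-1}\|U\|_{\dot H^3}^2\dd t .
\]
Put $\omega_0=\min(|\xi|^4,|\xi|^{-2})$. Then $\omega_0|(\hat m,\hat E,\hat B)|^2\ls\cD$. Moreover,
\[
\tau^{b-1}\omega_0^{-1}\le\eta\tau^b+C_\eta\omega_0^{-b},\qquad |\xi|^6\omega_0^{-b}\le|\xi|^{-2s}+\jx^{2N}.
\]
For the microscopic part, \eqref{int2} and $b-1\le2b/3$ give
\[
\tau^{b-1}\|f^\perp\|_{\dot H^3}^2\le\eta\tau^b\sd_3^2+C_\eta\DD_\sharp^2.
\]
The last integral above is therefore at most $C\eta Z_3^2+C_\eta(Z_{-s}^2+X_0^2)$. Choose $\eta$ small.
\end{proof}

\subsection{Proof of Global Existence}

\begin{proof}[\textbf{Proof of Theorem \ref{th1}}]
We use the standard local theory at fixed $\e$ (cf.\ \cite{G1,DLYZ,WZGX}) in the following form. An admissible datum with $\|(w_{2p}f_0,E_0,B_0)\|_{H^N}\le A$, $0<p\le1/16$, has a unique solution on an interval whose length depends only on $\e$, $p$ and $A$.

We recall the construction. Given the $n$-th iterate, solve the linear transport equation for $F^{n+1}$ in which the fields, the collision frequency and the gain term come from step $n$. Solve Maxwell's equations with the current of step $n$. This scheme preserves $F\ge0$. Put
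\[
e_n^2=\sum_{|\alpha|+|\beta|\le N}\|w_{p-t}\pt^\alpha_\beta f^n\|^2+\|(E^n,B^n)\|_{H^N}^2,\qquad
d_n^2=\sum_{|\alpha|+|\beta|\le N}\|\jv w_{p-t}\pt^\alpha_\beta f^n\|^2 .
\]
The time derivative of the weight produces $2d_{n+1}^2$. By \eqref{bil}, each other term in the energy identity loses at most one power of $\jv$. Hence, for $t\le p/2$,
\[
\ddt e_{n+1}^2+d_{n+1}^2\le\tfrac12d_n^2+C_\e(1+e_n+e_{n+1})^4.
\]
This bounds the iterates for a short time. The same estimate for differences, without derivatives and with a smaller weight, gives convergence and uniqueness. The constraints propagate by conservation of charge.

The quantity $X$ is finite and continuous in $t_*$. Indeed, the nonlinear terms are locally bounded in time with values in $L^1_xL^2_v$. So \eqref{basic} gives $|\hat U(t,\xi)|_2\le|\hat U_0(\xi)|_2+C_{\e,t_*}$, and $|\xi|^{-2s}$ is locally integrable.

At $t_*=0$ we have $X\ls\delta$. As long as $X\le\delta_1$, Propositions \ref{prop:en} and \ref{prop:dec} give $X\ls\delta+X^{3/2}$. For small $\delta_0$, it follows that $X\ls\delta$ throughout the interval of existence. Proposition \ref{prop:top} then allows the local theory to be restarted with a fixed time step, so the solution is global. Estimates \eqref{bound} and \eqref{decay} follow from the definition of $X$ and Lemma \ref{lem:zero}.
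\end{proof}

\section{Limit to the Incompressible NSFM System}\label{sec4}

We prove Theorem \ref{th2}. Fix $T<\infty$, and put $g^\e=\e^{-1}(f^\e)^\perp$ and $\Gamma^\e=\Gamma(f^\e,f^\e)$.

\subsection{Limits from the Energy Estimate}

By \eqref{bound}, along a subsequence $U^\e\rightharpoonup U$ weakly-$*$ in $L^\infty_tH^N_x$, and $\nu^{1/2}g^\e\rightharpoonup\nu^{1/2}g$ in $L^2_{t,x,v}$. By Lemma \ref{lem:zero}, $(f^\e)^\perp\to0$ in $L^2_{t,x,v}$ with a Gaussian weight.

By \eqref{mom} and Maxwell's equations, the time derivative of
\begin{equation}\label{slow}
(\mathcal Pu^\e,\ 3\theta^\e-2\rho^\e,\ E^\e,\ B^\e)
\end{equation}
is bounded in $L^2(0,T;H^{N-1})$. By the Arzel\`a--Ascoli theorem, \eqref{slow} converges uniformly on $[0,T]$, strongly in $H^{N-1}_{\rm loc}$ and weakly in $L^2$.

The pair $(\rho^\e+\theta^\e,(1-\mathcal P)u^\e)$ solves the acoustic system with speed $\sqrt{5/3}/\e$ and a source bounded in $L^1(0,T;H^1)$. As in \cite{DG}, we apply Strichartz's inequality
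\[
\|e^{it|\nabla|/\e}\phi\|_{L^4(\R^{1+3})}\ls\e^{1/4}\|\phi\|_{\dot H^{1/2}}.
\]
By Duhamel's formula, the pair tends to zero in $L^4((0,T)\times\R^3)$.

Interpolating with \eqref{bound}, we obtain $U^\e\to U$ in $L^2(0,T;H^{N-1}_{x,\rm loc})$. The limit satisfies $f=\PP f$, $\nabla\cdot u=0$ and $\rho+\theta=0$.

\subsection{Convergences to the Limiting System}

By Lemmas \ref{lem:A2}(a) and \ref{lem:zero},
\begin{equation}\label{lip}
|\nu^{-1/2}(\Gamma^\e-\Gamma(f,f))|_2\ls|f^\e-f|_\nu\ls|m^\e-m|+\e|g^\e|_\nu .
\end{equation}
Multiply the kinetic equation by $\e$ and pass to the limit. This gives
\begin{equation}\label{CE}
Lg=\Gamma(f,f)-v\cdot\nabla f .
\end{equation}
For $f=\PP f$ one has $\Gamma(f,f)=\frac12L(f^2/\sm)$; see \cite{BGL}. Testing \eqref{CE} with $L^{-1}\mathsf A$ and $L^{-1}\mathsf B$ therefore gives
\[
\langle g,\mathsf A\rangle=u\otimes u-\tfrac13|u|^2I-\nu_*(\nabla u+\nabla u^{\mathsf T}),\qquad
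\langle g,\mathsf B\rangle=\tfrac52(u\theta-\kappa_*\nabla\theta).
\]
Passing to the limit in the equations for \eqref{slow} yields \eqref{NSFM}. The $L^2$ estimate for a difference of two solutions shows that \eqref{NSFM} has at most one solution in $L^\infty_tH^N$. Hence the whole family converges.

Now let the data be well prepared, so that $U(0)=U_0$. The energy identities of \eqref{sys} and \eqref{NSFM} read
\[
\frac12\ddt\|U^\e\|^2+\langle Lg^\e-\Gamma^\e,g^\e\rangle=O(\e),\qquad
\frac12\ddt\|U\|^2=\langle v\cdot\nabla f,g\rangle=-\langle Lg-\Gamma(f,f),g\rangle .
\]
The product $\langle U^\e-U,U\rangle$ involves $U^\e$ only through \eqref{slow}, so it tends to zero uniformly on $[0,T]$. Subtract the two identities, and use the weak convergence of $g^\e$ and $\Gamma^\e$. Uniformly for $t\le T$,
\[
\frac12\|U^\e-U\|^2(t)+\int_0^t\langle L(g^\e-g),g^\e-g\rangle=\int_0^t\langle\Gamma^\e-\Gamma(f,f),g^\e-g\rangle+o(1).
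\]
Coercivity, \eqref{lip} and Gronwall's lemma give $\sup_{t\le T}\|U^\e-U\|\to0$. Interpolation gives the same convergence in $H^{N-1}_x$. In case (S), estimate \eqref{decay} holds for both $U^\e$ and $U$, so we may take $T=\infty$. \qed

\section{Necessity of the Low-frequency Condition}\label{sec5}

We prove Theorem \ref{th3} by contradiction. Let $\e=1$, and suppose that every admissible datum with $\delta\le\delta_0$ has a global solution satisfying \eqref{poly}. The hypothesis forces $\gamma<-3/2$, so $\nu$ is bounded.

Write the nonlinearity of \eqref{sys} as $\mathcal Q(U,U)$, where
\[
\mathcal Q(U,U')=(\Gamma(f,f')+\cV f',0,0)
\]
and $\cV$ is formed with the fields of $U$. Put $\|U\|_\flat=\|E\|_\infty+\|f\|_{L^\infty_*}$.

Let $U$ be a solution, let $\tilde U$ solve \eqref{sys} up to an error $\mathfrak r$, and put $d=U-\tilde U$. The difference of the nonlinear terms is $\mathcal Q(U,d)+\mathcal Q(d,\tilde U)$. The transport by the force is skew, so Lemma \ref{lem:A2}(a) gives
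\begin{equation}\label{stab}
\ddt\|d\|^2\ls\big(\|U\|_\flat+\|\tilde U\|_\flat\big)\|\jv^{1/2}d\|^2+\|\mathfrak r\|\,\|d\| .
\end{equation}

\subsection{A Long Magnetic Channel}

Fix a small $\varsigma>0$. For large $R$ put
\[
T=R^{2-\gamma},\qquad k=T^{-1/4}R^{-\varsigma},\qquad l=TR^{1+\varsigma},\qquad A=R^{-\varsigma}k^{1+s}l^{-1/2}.
\]
Then $T^2RAk=R^{\frac12+\frac14(2-\gamma)(4-s)-O(\varsigma)}$. We choose $\varsigma$ so that this exponent exceeds $4$. Thus
\begin{equation}\label{par}
R^{-2}T\sqrt{RAk}\to\infty\quad(R\to\infty),\qquad\varrho:=T^{1/2}A/k\le R^{-1/2}.
\end{equation}
Let $\psi\ne0$ be even in each variable, with $\hat\psi\le0$ smooth and supported in $\{1\le|(\xi_1,\xi_2)|\le2,\ |\xi_3|\le1\}$. Then $\pt_1^2\psi(0)>0$. Let $U$ be the solution with datum
\[
f_0=0,\qquad E_0=0,\qquad B_0=\nabla\times\big(Ak^{-1}\psi(kx_1,kx_2,x_3/l)\,e_3\big).
\]
The spectrum of $B_0$ lies in $|\xi|\approx k$. Hence $\delta\ls k^{-s}Ak^{-1}l^{1/2}=R^{-\varsigma}$.

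\begin{lemma}\label{lem:chan}
As $R\to\infty$, uniformly on $[0,T]$,
\[
\|\nabla(B-B_0)\|_\infty=o(Ak),\qquad\|\nabla E\|_\infty\ls Ak,\qquad\|f\|_\infty+\int_0^T\|E\|_\infty\dd t\ls1 .
\]
\end{lemma}

\begin{proof}
\emph{Step 1. An approximate solution.} Let $|g|_{(n)}=\sum_{|\beta|\le n}|\jv^n\pt_\beta g|_2$, and put
\[
\mathsf N_n[U](\xi)=\sup_{t\le T}|\hat U|_{(n)}+|\xi|\,\big\||(\hat f,\hat E)|_{(n)}\big\|_{L^2(0,T)} .
\]
For the homogeneous linear system, Lemma \ref{lem:lin} gives $\sup_t|\hat U|_2^2+\int\cD\dd t\ls|\hat U_0|_2^2$. At a fixed frequency $|\xi|\le1$, the linear version of \eqref{vder} holds with the weights $\jv^{n-3j}$, for any $n$ and any $j\ge0$, and with $\cD$ added on the right. This uses only Lemma \ref{lem:A1}. By Duhamel's formula, for each $n$ there is thus $n'$ such that
\[
\mathsf N_n[U]\ls|\hat U_0|_{(n')}+\int_0^T|\hat S|_{(n')}\dd t,\qquad|\xi|\le1,
\]
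whenever $U_0$ and $S(t)$ satisfy \eqref{con}. The values of $\mathcal Q$ satisfy \eqref{con}, since they have zero mass.

Let $U^{(1)}$ be the linear solution with datum $U_0$. For $j\ge2$, let $U^{(j)}$ be the linear solution with zero datum and source $\sum_{i<j}\mathcal Q(U^{(i)},U^{(j-i)})$. The spectrum of $U^{(j)}$ lies in $|\xi|\le3jk$. By Lemma \ref{lem:A2},
\[
\int_0^T|\hat{\mathcal Q}(U,U')|_{(n)}\dd t\ls T^{1/2}\,\mathsf N_{n'}[U]*\big(|\xi|^{-1}\mathsf N_{n'}[U']\big).
\]
Put $\|\mathsf N\|_{\mathcal X}=k^2\sup_{\xi_1,\xi_2}\int|\mathsf N|\dd\xi_3$. Then $\|\hat B_0\|_{\mathcal X}\ls A$. For $\mathsf N$ supported in $|\xi|\ls k$,
\[
\|\mathsf N\|_{L^1}+k\||\xi|^{-1}\mathsf N\|_{L^1}\ls\|\mathsf N\|_{\mathcal X}.
\]
Young's inequality and induction on $j$ now give, for all $n$ and $j$,
\begin{equation}\label{pic}
\|\mathsf N_n[U^{(j)}]\|_{\mathcal X}\le C_{n,j}A\varrho^{j-1},\qquad\|\mathsf N_n[U^{(j)}]\|_{L^2}\le C_{n,j}\varrho^{j-1}.
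\end{equation}

Fix a large integer $M$ and put $\tilde U=\sum_{j\le6M}U^{(j)}$. Then
\[
\int_0^T\|\tilde U\|_\flat\dd t\ls\varrho,\qquad\int_0^T\|\mathfrak r\|\dd t\ls\varrho^{6M}\le R^{-3M}.
\]
By \eqref{Om} for the linear solution,
\[
|\hat B^{(1)}-\hat B_0|\le|\xi||\hat u^{(1)}|+|\xi|^2\int_0^T|\hat\Theta^{(1)}|\dd t\ls(k+k^2T^{1/2})|\hat B_0|=o(1)|\hat B_0| .
\]
Together with \eqref{pic}, this proves the assertions of the lemma for $\tilde U$.

\emph{Step 2. The error.} Let $d=U-\tilde U$. By \eqref{poly} and \eqref{pic}, $\|\jv^nd\|_{H^7}\le C_nT^{C_0}$ for every $n$. Interpolation, and splitting at $\jv=R^{1/2}$, give
\[
\|d\|_\flat\ls\|\jv^3d\|_{H^4}\ls T^{C_0}\|d\|^{1/3},\qquad\|\jv^{1/2}d\|^2\ls R^{1/2}\|d\|^2+R^{-4M}.
\]
Suppose that $\|d\|\le R^{-M}$ on an initial subinterval of $[0,T]$. If $M$ is large, the integral of $\|d\|_\flat$ over it is $O(R^{-1/2})$. Then \eqref{stab} and Gronwall's lemma improve the bound to $\|d\|\ls R^{-2M}$. By continuity, this holds on all of $[0,T]$. For large $M$, the error $\|\jv^3d\|_{H^4}$ is then $o(Ak)$ and $o(1/T)$, which proves the lemma.
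\end{proof}

By uniqueness, $U$ is invariant under the reflections $(x_i,v_i)\mapsto(-x_i,-v_i)$, $i=1,2$, with $B$ transforming as an axial vector. On the $x_3$-axis we therefore have $B=0$ and $E\parallel e_3$. So the characteristic starting from $z_0=(0,Re_3)$ stays on this axis. By Lemma \ref{lem:chan}, on $[0,T]$ it satisfies
\[
v_3=R+O(1),\qquad|x_3|=o(l),\qquad\int_0^T|\mathsf a|\dd t\ls R^\gamma T+R\ls R^2,
\]
where $\mathsf a$ is defined in \eqref{Heq}.

By the same symmetry, $J=(je_1,\dot je_1)$ is a Jacobi field whenever
\[
\ddot j=(\pt_1E_1-v_3\pt_1B_2)\,j.
\]
By Lemma \ref{lem:chan}, the coefficient equals $RAk(\pt_1^2\psi(0)+o(1))$. It is thus at least $\Lambda^2:=cRAk$. By comparison, the solution with $j(t)=0$ and $\dot j(t)=1$ has $\dot j(0)\ge\cosh\Lambda t$.

Let $\Phi_t$ be the flow of $U$, and put $\varphi(t,\cdot)=v_1\circ\Phi_t^{-1}$. We have shown that there is a vector $\mathbf e\in\R^6$, with $v_1$-component equal to one, such that
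\begin{equation}\label{hyp}
|D\Phi_T(z_0)\mathbf e|\le2e^{-\Lambda T},\qquad\text{and}\qquad\pt_{v_1}\varphi(t,\Phi_tz_0)\ge1\quad(0\le t\le T).
\end{equation}

\subsection{Growth of the Highest Derivatives}

Keep $R$ fixed. Let $\chi\in C_c^\infty(\mathcal B)$ with $\|\chi\|=1$, where $\mathcal B$ is a ball about $z_0$ of radius at most one, chosen below. Let $U^n$ be the solution with datum $(f_0^n,0,B_0)$, where
\[
f_0^n=e^{-R^2}n^{-N-1}\mu^{-1/2}\pt_{v_1}\Big(\sm\,\chi\cos\big(nv_1-\tfrac{(N+1)\pi}2\big)\Big).
\]
This function has zero density and tends to zero in $H^{N-1}\cap L^1$. Moreover,
\[
\limsup_n\|w_qf_0^n\|_{H^N}\ls e^{-R^2/2}.
\]
So, for large $R$ and then large $n$, the datum is admissible and has $\delta\le\delta_0$. With $H^n=\nabla_z^Nf^n$,
\begin{equation}\label{init}
H^n(0)[\mathbf e]=e^{-R^2}\chi\cos(nv_1)+O(1/n).
\end{equation}

Let $d=U^n-U$. The Gaussian bound in \eqref{poly} gives
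\[
\|\jv^{1/2}d\|^2\le C_R\|d\|^2\big(1+\big|\log\|d\|\big|\big).
\]
By \eqref{stab} and Osgood's lemma, $U^n\to U$ in $C([0,T];L^2)$. By interpolation, the convergence holds in $H^{N-1}$ with any polynomial weight. Hence the flows $\Phi^n_t$ converge to $\Phi_t$ in $C^2_{\rm loc}$, uniformly in $t\le T$.

Put $J^n=D\Phi_t^n\,\mathbf e$ and $\varphi^n=v_1\circ(\Phi^n_t)^{-1}$. By \eqref{hyp} we can choose $\mathcal B$, depending only on $U$, so that for $z\in\mathcal B$ and large $n$,
\[
|J^n(T,z)|\le4e^{-\Lambda T},\qquad\pt_{v_1}\varphi^n(t,\Phi_t^nz)\ge\tfrac12,\qquad\int_0^T|\mathsf a^n(t,\Phi^n_tz)|\dd t\ls R^2,
\]
and the velocity component of $\Phi_T^nz$ has length at most $2R$.

Let
\[
y^n(t,z)=\exp\Big(\int_0^t\mathsf a^n(t',\Phi^n_{t'}z)\dd t'\Big)H^n(t,\Phi^n_tz)[J^n(t,z)].
\]
We claim that
\begin{equation}\label{claim}
\int\big(y^n(T,z)-y^n(0,z)\big)\chi(z)\cos(nv_1)\dd z\to0\qquad(n\to\infty).
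\end{equation}
By \eqref{ode} and the change of variables $\Phi^n_t$, this integral is a finite sum of terms
\[
\int_0^T\!\!\int g^n\,c^n\cos(n\varphi^n)\dd z\dd t .
\]
Here $g^n$ is a component of $\cK^nH^n+\cS^n$, and $c^n(t)$ is bounded in $C^1$ and supported in $\Phi^n_t(\mathcal B)$.

The family $g^n$ is bounded in $L^2_{\rm loc}$, and it is equicontinuous there under translations in $v$. For $\cK^nH^n$ this follows from Lemma \ref{lem:A3} and \eqref{poly}. The collision terms in $\cS^n$ converge in $L^2$, by Lemma \ref{lem:A2}(c). The other terms of $\cS^n$ have one more $v$-derivative bounded in $L^2_{\rm loc}$, by the count of derivatives that precedes \eqref{S}.

We may therefore mollify $g^n$ in $v$, with an error that is small uniformly in $n$. For a fixed mollifier, one integration by parts in $v_1$ shows that the integral is $O(1/n)$, because $\pt_{v_1}\varphi^n\ge\frac12$. This proves \eqref{claim}.

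By \eqref{init} and \eqref{claim},
\[
\liminf_n\|y^n(T)\|_{L^2(\mathcal B)}\ge\tfrac12e^{-R^2}.
\]
On the other hand, \eqref{poly} gives
\[
\|y^n(T)\|_{L^2(\mathcal B)}\ls e^{CR^2}e^{-N\Lambda T}R^{3N}T^{C_0},
\]
with constants independent of $R$. By \eqref{par}, $\Lambda T/R^2\to\infty$. The two bounds are incompatible for large $R$, and Theorem \ref{th3} follows. \qed

\appendix
\section{Appendix}

The first lemma is known. See \cite{G2} and \cite[Lemma 2]{SG} for soft potentials, and \cite{DYZ} and \cite[Lemma A.1]{WZGX} for hard potentials.

\begin{lemma}\label{lem:A1}
One has $\langle Lg,g\rangle\ge c|g^\perp|_\nu^2$. For every $n\in\R$, every multi-index $\beta$ and every $\eta>0$,
\[
\langle\jv^{2n}\pt_\beta Lg,\pt_\beta g\rangle\ge c|\jv^n\pt_\beta g|_\nu^2-\eta\sum_{|\beta'|\le|\beta|}|\jv^n\pt_{\beta'}g|_\nu^2-C_\eta|g|_\nu^2 .
\]
\end{lemma}

The next estimates are of a standard type. We prove them because they are needed uniformly in the weight.

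\begin{lemma}\label{lem:A2}
Let $W\ge1$ satisfy $W(v)\le W(v')W(v_*')$ in every collision, and let $\gamma_+=\max(\gamma,0)$.

{\rm(a)} We have $|W\Gamma_\pm(g_1,g_2)|\ls\nu|Wg_1|_\infty|Wg_2|_\infty$. For $\{i,j\}=\{1,2\}$,
\[
|\nu^{-1/2}W\Gamma_\pm(g_1,g_2)|_2\ls\min\Big\{|Wg_i|_\nu|\jv^4Wg_j|_\infty,\ |\jv^{\gamma_+}Wg_i|_2|\jv^{\gamma_+}Wg_j|_{H^{3/2}_v}\Big\}.
\]
If $\gamma\ge0$, then $H_v^{3/2}$ may be replaced by $L^2_v$. The same bounds hold for the operators $\Gamma'$ in the Leibniz formula for $\pt_\beta\Gamma$, in which $\sm(v_*)$ is replaced by one of its derivatives.

{\rm(b)} Suppose also that $W\le w_{1/8}$. For each $\eta>0$ there is $R$, independent of $W$, such that
\[
1_{|v|>R}|WKg|\le\eta\nu|Wg|_\infty,\qquad|1_{|v|>R}\,\nu^{-1/2}WKg|_2\le\eta|Wg|_\nu .
\]

{\rm(c)} Let $N\ge8$, or $N\ge5$ and $\gamma\ge0$. Let $n_1\le n_2\le N-1$, $n_1+n_2\le N$ and $p\ge0$. Then, for either order of the arguments,
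\[
\|\nu^{-1/2}w_p\Gamma'(\nabla_z^{n_1}g_1,\nabla_z^{n_2}g_2)\|\ls\sum_{i\le N-2}\|\jv^3w_p\nabla_z^i\nabla_xg_1\|\sum_{i\le N-1}\|\jv w_p\nabla_z^ig_2\| .
\]
\end{lemma}

\begin{proof}
(a) The pointwise bound follows from $\int|v-v_*|^\gamma\mu^{1/4}(v_*)\dd v_*\ls\nu$. The same inequality, the Cauchy--Schwarz inequality and the change of variables $(v,v_*)\mapsto(v',v_*')$ give
\begin{equation}\label{bil}
|\nu^{-1/2}W\Gamma_\pm(g_1,g_2)|_2^2\ls\iint|v-v_*|^\gamma|Wg_1|^2(v)\,|Wg_2|^2(v_*)\dd v\dd v_* .
\end{equation}
For the first bound in the minimum, use $\int|v-v_*|^\gamma\langle v_*\rangle^{-8}\dd v_*\ls\nu$. For the second, use $|v-v_*|^\gamma\ls\jv^\gamma\langle v_*\rangle^\gamma$ if $\gamma\ge0$. If $\gamma<0$, use H\"older's inequality and $H^{3/2}\subset L^r$ for $2\le r<\infty$.

(b) We have $W\sm\ls\mu^{1/4}$. Moreover,
\[
\iint|v-v_*|^\gamma\sm(v_*)\big(\mu^{1/4}(v')+\mu^{1/4}(v_*')\big)\dd\omega\dd v_*=o(\nu(v))\qquad(|v|\to\infty).
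\]
Indeed, large $v_*$ contribute an arbitrarily small multiple of $\nu$. For bounded $v_*$ the angular integral tends to zero uniformly, because $|v'-v_*|=|v-v_*||\sin\vartheta|$ and $|v_*'-v_*|=|v-v_*||\cos\vartheta|$. Using this bound in the proof of (a) gives both claims for the gain terms of $K$. The remaining term carries the factor $W\sm(v)$, which is small for large $v$.

(c) If $n_2=N-1$, then $n_1\le1$, and we use $L^\infty_x\times L^2_x$ in (a). Otherwise we use $L^6_x\times L^3_x$. In both cases the additional velocity derivatives are placed on $g_1$. There are at most two of them, and none if $\gamma\ge0$. The claim follows from Sobolev embedding, since $N/2+2\le N-2$ for $N\ge8$.
\end{proof}

The Lax--Milgram theorem defines $L^{-1}\mathsf A$ and $L^{-1}\mathsf B$ in $\{g:|g|_\nu<\infty,\ \PP g=0\}$. Apply (a) and (b) with $W=\min(w_{1/8},n)$ to the identity $\nu g=Kg+Lg$, and let $n\to\infty$. This shows that $|w_{1/8}g|_\nu<\infty$ for both functions.

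The following lemma is an elementary version of the smoothing property in \cite{L,BD}. It needs no regularity of $b_0$. Let $\mathsf T_e$ denote translation by $e$ in $v$.

\begin{lemma}\label{lem:A3}
Let $\gamma_0=\max(2,-\gamma)$, $\sigma=(3-\gamma_0)/2$ and $|\phi|_{W^{1,\infty}_v}\ls1$. For every $n\ge0$ there is $n'$ such that $\tilde\cK=\jv^{-n'}\cK[\phi]\jv^n$ is bounded on $L^2_v$ and on $L^\infty_v$, and
\[
\|\tilde\cK(\mathsf T_e-1)\|_{L^2_v\to L^2_v}+\|(\mathsf T_e-1)\tilde\cK\|_{L^2_v\to L^2_v}\ls|e|^\sigma,\qquad|e|\le1 .
\]
\end{lemma}

\begin{proof}
The vectors $v'-v$ and $v_*'-v$ are orthogonal, with sum $v_*-v$. In these Carleman variables each gain term has the form $\int\mathsf k(v,y)g(v+y)\dd y$, where
\[
\mathsf k(v,y)=\frac1{|y|}\int_{y'\perp y}|y+y'|^{\gamma-1}\,\mathfrak b\,\Psi(v,y,y')\dd y',\qquad\Psi=\sm(v+y+y')\phi(v+y').
\]
Here $\mathfrak b=(b_0(\vartheta)+b_0(\pi-\vartheta))/|\cos\vartheta|$ is a bounded function of $|y|/|y'|$.

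Let $O$ be a rotation times a dilation by $a>0$. Then $\mathsf k(v,Oy)$ is $a^\gamma$ times the same integral, with $\Psi(v,Oy,Oy')$ in place of $\Psi$. Differentiating at $O=I$ bounds $|y||\nabla_y\mathsf k|$ without differentiating $\mathfrak b$. We have
\[
\int_{y'\perp y}|y+y'|^{-\gamma_0-1}\dd y'=C|y|^{1-\gamma_0},\qquad\mu^{1/4}(v+y+y')\le C_j\jv^j\langle y+y'\rangle^{-j}
\]
for every $j\geq0$. For large $n'$, the kernel of $\tilde\cK$ therefore satisfies
\[
|\tilde{\mathsf k}|+|\nabla_v\tilde{\mathsf k}|+|y||\nabla_y\tilde{\mathsf k}|\ls|y|^{-\gamma_0}\langle y\rangle^{-4}.
\]
The loss kernel $C\phi(v)|y|^\gamma\sm(v+y)$ leads to the same bound.

The two operators in the statement have the kernels $\tilde{\mathsf k}(v,y-e)-\tilde{\mathsf k}(v,y)$ and $\tilde{\mathsf k}(v+e,y-e)-\tilde{\mathsf k}(v,y)$. Use the size bound for $|y|\le2|e|$ and the mean value theorem elsewhere. The suprema of these kernels over $v$ then have $L^1_y$ norm $O(|e|^\sigma)$. Young's inequality gives all the assertions.
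\end{proof}

\begin{lemma}
With $q_1=q/(100N)$,
\begin{equation}\label{int1}
\|w_{2q_1}g\|_{H^{N-1/2}}\ls\|g\|_\sharp .
\end{equation}
If $N\ge8$ and $0\le k\le3$, then
\begin{equation}\label{int2}
\|g\|_{\dot H^k_*}\ls\|\jv^{-2}g\|_{\dot H^k}^{2/3}\|g\|_\sharp^{1/3}.
\end{equation}
\end{lemma}

\begin{proof}
Localize $v$ to unit cubes with a smooth partition of unity. On each cube, interpolate between $L^2$ and $H^N$. This gains the weight $w_{q/(32N)}$, up to factors $e^{C|v|}$. Since $q/(32N)>2q_1$, the sum over cubes converges, which gives \eqref{int1}.

In the same way, $|\hat g|_*\ls|\jv^{-2}\hat g|_2^{2/3}|w_{2q_1}\hat g|_{H^{9/2}_v}^{1/3}$. Since $k+\frac92\le N-\frac12$, H\"older's inequality in $\xi$ and \eqref{int1} give \eqref{int2}.
\end{proof}

Finally, we use the following product laws in $\R^3$; see \cite[Chapter 2]{BCD}:
\begin{align}
\|g_1g_2\|_{\dot H^{a+b-3/2}}&\ls\|g_1\|_{\dot H^a}\|g_2\|_{\dot H^b},\qquad a,b<\tfrac32,\quad a+b>0,\label{P1}\\
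\|g_1g_2\|_{\dot H^k}&\ls\sum_{\{i,j\}=\{1,2\}}\|g_i\|_{\dot H^1}^{1/2}\|g_i\|_{\dot H^2}^{1/2}\|g_j\|_{\dot H^k},\qquad k\ge0,\label{P2}\\
\|\widehat{g_1g_2}\|_{L^2(|\xi|\le r)}&\ls r^{3/2}\|g_1\|_{\dot H^{1/2}}\|g_2\|_{\dot H^{-1/2}}.\label{P3}
\end{align}
The last one follows by duality, since multiplication by $\chi$ has norm $O(\|\chi\|_\infty+\|\nabla\chi\|_{L^3})$ on $\dot H^{1/2}$. All three extend to bounded bilinear maps between Hilbert spaces, because the Fourier transform of such an expression is bounded by $C|\hat g_1|*|\hat g_2|$.

\end{document}
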